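\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=2.5cm,footskip=1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\mathrm e}
\renewcommand{\i}{\mathrm i}
\renewcommand{\d}{\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\vB}{\mathcal B}
\newcommand{\vC}{\mathcal C}
\newcommand{\vE}{\mathcal E}
\newcommand{\vG}{\mathcal G}
\newcommand{\vJ}{\mathcal J}
\newcommand{\inp}[1]{\langle #1\rangle}
\newcommand{\ddt}{\tfrac{\d}{\d t}}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1}\ }

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
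\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{Two-body low-energy scattering under a virial condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We develop a stationary scattering theory, regular at zero energy, for
Schr\"odinger operators whose potential is attractive, decays slowly and obeys a
virial condition at infinity. At every energy $\lambda\geq0$ the generalized
eigenfunctions in the natural Besov space are parametrized by $L^2(S^{d-1})$,
and they form the range of the spectral density. This solves a problem posed by
Skibsted. We assume neither approximate spherical symmetry nor any regularity in
the angular variables. The phase factor of the usual theory is replaced by a
unitary evolution on the sphere, and we prove that in this generality no scalar
phase can serve.
\end{abstract}

\maketitle
\tableofcontents

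\section{Introduction}\label{sec:intro}

We study the generalized eigenfunctions of $H=-\Delta+V$ on $L^2(\R^d)$ at
energies $\lambda\geq0$ for potentials $V$ that are negative and of order
$|x|^{-\mu}$ at infinity, $\mu<2$. Our aim is to remove the symmetry, smallness
and smoothness hypotheses from the main theorem of Skibsted's paper \cite{Sk2}.

Let us recall the picture at positive energies. Write $x=r\omega$, $r=|x|$, and
$\vG=L^2(S^{d-1})$. Let $1_0$ be the indicator of $\{r<1\}$ and $1_n$ that of
$\{2^{n-1}\leq r<2^n\}$. The Besov space $B$ and its dual $B^*$ have the norms
\[
 \|v\|_B=\sum_{n\geq0}2^{n/2}\|1_nv\|,\qquad
 \|u\|_{B^*}=\sup_{n\geq0}2^{-n/2}\|1_nu\|,
\]
and $u\in B^*$ belongs to $B_0^*$ if $2^{-n/2}\|1_nu\|\to0$. For regular
long-range potentials and $\lambda>0$, any solution $u\in B^*$ of
$(H-\lambda)u=0$ agrees modulo $B_0^*$ with a function
\[
 r^{-(d-1)/2}\big(\e^{\i S(x)}\tau(\omega)-\e^{-\i S(x)}\tilde\tau(\omega)\big);
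 \quad \tau,\tilde\tau\in\vG,
\]
where $S$ solves the eikonal equation. The amplitude $\tau$ is arbitrary and
determines $u$. See \cite{AH,GY}, and \cite{IS} for $C^2$ potentials. To include
$\lambda=0$ one uses the weight $f_\lambda=(\lambda+\inp{x}^{-\mu})^{1/2}$, where
$\inp x=(1+r^2)^{1/2}$, and the spaces
\begin{gather*}
 \vB(\lambda)=f_\lambda^{1/2}B,\qquad \vB^*(\lambda)=f_\lambda^{-1/2}B^*,\qquad
 \vB_0^*(\lambda)=f_\lambda^{-1/2}B_0^*,\\
 \vE_\lambda=\{u\in\vB^*(\lambda)\mid (H-\lambda)u=0\}.
\end{gather*}

\subsection{Earlier results}\label{subsec:earlier}
Condition 1.1 of \cite{Sk2} defines the following class. The potential is
$V=V_1+V_2$, where $V_1$ is smooth and, for some $\mu\in(0,2)$ and
$c,\epsilon>0$,
\begin{equation}\label{eq:class}
\begin{gathered}
 V_1\leq-c\inp x^{-\mu},\qquad
 |\partial^\alpha V_1|\leq C_\alpha\inp x^{-\mu-|\alpha|},\qquad
 -2V_1-x\cdot\nabla V_1\geq c|V_1|,\\
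 V_2=O(r^{-1-\mu/2-\epsilon})\text{ at infinity}.
\end{gathered}
\end{equation}
Local singularities of $V_2$ are allowed as in Condition
\ref{cond:main}\ref{it:loc} below. For this class the resolvent
$R(z)=(H-z)^{-1}$ has boundary values at zero \cite{FS}. They map $\vB(0)$ to
$\vB^*(0)$ and are characterized by radiation conditions \cite{Sk1}.

Scattering theory at zero energy has been available for two subclasses.
Derezi\'nski and Skibsted \cite{DS} treat potentials that are spherically
symmetric to leading order. In \cite[Theorem 6.3]{Sk2} the part $V_1$ is a
spherically symmetric potential plus a sufficiently small symbol of order
$-\mu$, and $V_2$ has compact support. There smallness yields a smooth global
solution of the eikonal equation, as in the high-energy theory of Agmon,
Cruz-Sampedro and Herbst \cite{ACH}.

Recently Ito and Tagawa \cite{IT} proved Rellich's theorem, low-energy resolvent
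bounds and Sommerfeld uniqueness for spherically symmetric $V_1$ of class $C^2$.
They do not treat scattering theory.

\subsection{The problems}\label{subsec:problems}
The range of the spectral density
\[
 \delta(\lambda)=(2\pi\i)^{-1}\big(R(\lambda+\i0)-R(\lambda-\i0)\big):
 \vB(\lambda)\to\vB^*(\lambda)
\]
lies in $\vE_\lambda$. In \cite[Subsection 1.2]{Sk2} Skibsted asks whether
$\Ran\delta(0)=\vE_0$ throughout the class \eqref{eq:class}, how $\vE_0$ can be
characterized, and whether there is a scattering theory at zero energy for this
class. To our knowledge these questions have remained open. We answer them for a
class that is larger than \eqref{eq:class}: only two radial derivatives of $V_1$
are used, and $V_1$ may be merely measurable in $\omega$.

\subsection{Ideas of procedure and results}\label{subsec:ideas}
We do not solve the eikonal equation. On the sphere of radius $r$ we consider
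instead the operator
\[
 k_\lambda(r)\approx\big(\lambda-V_1(r\,\cdot)+r^{-2}\Delta_{S^{d-1}}\big)^{1/2},
\]
where the square root is modified near zero and on the negative axis. The
equations $\partial_rU^\pm_\lambda=\pm\i k_\lambda U^\pm_\lambda$ define unitary
operators on $\vG$, and our comparison waves are
\[
 \vJ_\lambda^\pm\tau=\pi^{1/2}r^{-(d-1)/2}k_\lambda(r)^{-1/2}U_\lambda^\pm(r)\tau.
\]
The main result, Theorem \ref{thm:main}, says that for each $\lambda\geq0$ the
relation
\[
 u-\vJ_\lambda^+\tau+\vJ_\lambda^-\tilde\tau\in\vB_0^*(\lambda)
\]
defines a bi-continuous isomorphism $\vG\ni\tau\mapsto u\in\vE_\lambda$, and that
$\Ran\delta(\lambda)=\vE_\lambda$. The scattering matrix
$S(\lambda):\tilde\tau\mapsto\tau$ is unitary and strongly continuous on
$[0,\infty)$, and the associated distorted Fourier transforms diagonalize $H$ on
this half-line.

An operator-valued phase cannot be avoided. Theorem \ref{thm:noscalar} gives
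smooth potentials obeying \eqref{eq:class} whose outgoing waves at zero energy
admit no scalar description of the kind obtained in \cite{Sk2}. In Subsection
\ref{subsec:remarks} we show that the decay hypotheses are sharp on the
logarithmic scale, and that the virial inequality has to be strict.

The virial condition says that $r^2(\lambda-V_1)+\Delta_{S^{d-1}}$ increases with
$r$. From this we build one monotone quadratic form of the Cauchy data on
spheres, which yields all the bounds we need. Commutators of $V_1$ with
$\Delta_{S^{d-1}}$ never have to be estimated, since the terms that are
off-diagonal in the spectral representation oscillate and can be integrated by
parts in $r$.

Several ingredients are classical. The treatment of $H$ as an ordinary
differential operator with operator coefficients is due to J\"ager and Sait\=o,
see \cite{Sa}. The integration by parts is that of the adiabatic theorem
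\cite{Ka1}. We also use Kato's weighted spherical energies \cite{Ka2}, his
smoothness argument \cite{Ka3}, and double operator integrals \cite{BS}.
Square-root evolutions are known in acoustics as one-way wave equations, see
\cite{St}. Closest in spirit is the work of Denisov \cite{De}, who used an
evolution equation on the sphere as a WKB correction to construct modified wave
operators for decaying potentials with short-range radial derivative.

\section{Class of potentials}\label{sec:class}

\subsection{Conditions}
\begin{cond}\label{cond:main}
Let $V=V_1+V_2$ be real-valued on $\R^d$, $d\geq1$. There are $\mu\in[0,2)$,
$r_0\geq1$, $c,C>0$ and a non-increasing function $\varrho>0$ with
$\int_{r_0}^\infty\varrho(r)r^{-1}\,\d r<\infty$ such that:
\begin{enumerate}[(1)]
\item\label{it:reg} The map $[r_0,\infty)\ni r\mapsto V_1(r\,\cdot)\in
 L^\infty(S^{d-1})$ is $C^2$, and
 $|\partial_r^2V_1|\leq\varrho(r)r^{-1-3\mu/2}$.
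\item\label{it:vir} $c\,r^{1-\mu}\leq-\partial_r(r^2V_1)\leq Cr^{1-\mu}$ for
 $r\geq r_0$.
\item\label{it:short} $|V_2|\leq\varrho(r)r^{-1-\mu/2}$ for $r\geq r_0$.
\item\label{it:loc} $V\in L^p_\loc(\R^d)$, with $p=2$ for $d\leq3$ and some
 $p>d/2$ for $d\geq4$.
\end{enumerate}
\end{cond}

We impose this condition from now on. Integration of \ref{it:vir} gives
$V_1=O(r^{-\mu})$ and $\partial_rV_1=O(r^{-1-\mu})$, and also
$V_1\leq-c'r^{-\mu}$ for large $r$.

\subsubsection{Examples}
The class \eqref{eq:class} and the class of \cite{IT} obey Condition
\ref{cond:main} with $\varrho$ a negative power of $r$. So does a potential equal
to $-r^{-\mu}p(\omega)$ for large $r$, where $p$ is any measurable function with
$0<\inf p\leq\sup p<\infty$.

The value $\mu=0$ covers potentials of order zero, and long-range potentials of
either sign at positive energies. Indeed, suppose $\partial_r^nV_1=O(r^{-n})$ for
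$n\leq2$. Then $V_1-\lambda_1$ obeys \ref{it:reg} and \ref{it:vir} with $\mu=0$
as soon as $\lambda_1>\limsup_{|x|\to\infty}(V_1+\tfrac r2\partial_rV_1)$.

\subsection{Local properties}\label{subsec:local}
The potential is infinitesimally $\Delta$-bounded, so $H$ is self-adjoint on
$H^2(\R^d)$ and $C_{\rm c}^\infty(\R^d)$ is a core. Any distributional solution
$u\in L^2_\loc$ of $(H-z)u=v\in L^2_\loc$ lies in $H^2_\loc$, and for $R>r_0$ and
bounded $z$
\begin{equation}\label{eq:elliptic}
 \|u\|_{H^2(r<R)}\leq C_R\big(\|u\|_{L^2(r<R+1)}+\|v\|_{L^2(r<R+1)}\big).
\end{equation}
Hence if $(H-z_n)u_n=v_n$, where $z_n$ converges, $v_n$ converges in $L^2_\loc$
and $u_n$ is bounded in $L^2_\loc$, then a subsequence of $u_n$ converges in
$H^2_\loc$. We call this \emph{local compactness}.

We also use \emph{unique continuation}: an $H^2_\loc$ solution of
$(H-\lambda)u=0$ on $\R^d$ that vanishes on a non-empty open set is zero. For
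$d\geq3$ this holds for all $V\in L^{d/2}_\loc$ by \cite{JK}. The cases $d=1,2$
follow by adding variables.

\section{Radial evolution}\label{sec:radial}

Inner products are antilinear in the first entry. We fix $\lambda_0>0$ and
$\theta_0\in(0,\pi)$ arbitrarily and put
\[
 \Gamma=\{z\in\C\mid 0<|z|\leq\lambda_0,\ 0<\arg z\leq\theta_0\}.
\]
Constants $c,C>0$ may change from line to line. They are uniform in
$z\in\Gamma\cup[0,\lambda_0]$ and $\lambda\in[0,\lambda_0]$.

\subsection{A first order system}
Let $t=\ln r$ and $t_0=\ln r_0$, and let a dot denote $\d/\d t$. Functions on
$\{r\geq r_0\}$ are viewed as $\vG$-valued functions of $t$. The operator
$L=-\Delta_{S^{d-1}}+(d-2)^2/4\geq0$ has compact resolvent and domain
$D(L)=H^2(S^{d-1})$. For $\lambda\geq0$ put
\begin{gather*}
 h=r^{-1}(\lambda+r^{-\mu})^{-1/2},\qquad \nu=-\dot h/h,\qquad
 Q=r^2(\lambda-V_1),\\
 A=h^2(Q-L),\qquad Y=h^2\dot Q,\qquad W=hr^2V_2.
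\end{gather*}
With $\nu_0=1-\mu/2$ we have $h\leq\e^{-\nu_0t}$, $\nu_0\leq\nu\leq1$ and
$\dot\nu=O(1)$. Let
\[
 \rho(t)=\varrho(\e^t)+\e^{-\nu_0t},\qquad
 \bar\rho(T)=\rho(T)+\int_T^\infty\rho\,\d t.
\]
Both functions decrease to zero, and $\sum_{n\geq0}\rho(T+n)\leq\bar\rho(T)$.
Condition \ref{cond:main} gives $|\ddot Q|\leq Ch^{-2}+\varrho h^{-3}$ and
$|r^2V_2|\leq\varrho h^{-1}$. So there are $c_0>0$ and $M\geq2$, independent of
$\lambda$, such that
\begin{equation}\label{eq:basic}
\begin{gathered}
 \dot A=Y-2\nu A,\qquad c_0\leq Y\leq C,\qquad A\leq M-1,\\
 h+h\|\dot Y\|+\|W\|\leq C\rho.
\end{gathered}
\end{equation}

Suppose $(H-z)u=v$ with $z\in\Gamma\cup[0,\lambda_0]$ and $u\in H^2_\loc$. We
always take $\lambda=|z|$ and introduce
\begin{gather*}
 w=r^{(d-2)/2}u,\qquad y=(y_1,y_2)=(h^{-1/2}w,\,h^{1/2}\dot w),\qquad
 g=-h^{1/2}r^{(d+2)/2}v,\\
 \varepsilon=hr^2\Im z,\qquad \gamma=\tan(\tfrac12\arg z),\qquad
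 \tilde g=g+\varepsilon(\gamma-\i)y_1.
\end{gather*}
For real $z$ we have $\varepsilon=0$ and put $\gamma=0$. In all cases
$0\leq\gamma\leq C$, $h\varepsilon\leq1$ and $|\dot\varepsilon|\leq2\varepsilon$.
The equation reads
$\ddot w+(Q-L)w=r^2V_2w+h^{-1/2}\tilde g$, that is
\begin{equation}\label{eq:system}
 \dot y_1=h^{-1}y_2+\tfrac\nu2y_1,\qquad
 \dot y_2=-h^{-1}Ay_1-\tfrac\nu2y_2+Wy_1+\tilde g.
\end{equation}
Here $y\in H^1_\loc(\d t;\vG^2)$ and $y_1\in L^2_\loc(\d t;D(L))$. In particular
$\inp{y_1,Ly_1}$ is absolutely continuous with derivative
$2\Re\inp{Ly_1,\dot y_1}$, which justifies the differentiations below. By the
trace theorem, convergence of $u$ in $H^2_\loc$ implies convergence of $y(t)$ in
$H^1(S^{d-1})\times\vG$ for each $t$.

Write $\|\cdot\|_T$ for the norm of $L^2((T,T+1),\d t)$, and
$\Omega_T=\{T<\ln r<T+1\}$. A change of variables gives
\begin{equation}\label{eq:norms}
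 \|y_1\|_T\asymp\e^{-T/2}\|f_\lambda^{1/2}u\|_{L^2(\Omega_T)},\qquad
 \|g\|_T\asymp\e^{T/2}\|f_\lambda^{-1/2}v\|_{L^2(\Omega_T)}.
\end{equation}
So for a locally square integrable $u$, membership of $\vB^*(\lambda)$ means that
$\|y_1\|_T$ is bounded, and membership of $\vB_0^*(\lambda)$ means that
$\|y_1\|_T\to0$. Also $\sum_{n\geq0}\|g\|_{T+n}\leq C\|v\|_{\vB(\lambda)}$. By
Green's formula the flux $j=\Im\inp{y_1,y_2}$ obeys
\begin{equation}\label{eq:flux}
\begin{gathered}
 j(t)=\Im\int_{|x|<\e^t}\bar vu\,\d x-\Im z\int_{|x|<\e^t}|u|^2\,\d x,\\
 \ddt j=\Im\inp{y_1,g}-\varepsilon\|y_1\|^2.
\end{gathered}
\end{equation}

\subsection{Calculus considerations}\label{subsec:calculus}
Let $I=[-\infty,M-1]$ and $\zeta(s)=(M-s)^{-1}$, so that $\zeta$ maps $I$ onto
$[0,1]$. Put $\Lambda=\zeta(A)$. Let $\vC_1$ be the algebra of functions
$\phi=\tilde\phi\circ\zeta$ with $\tilde\phi\in C^\infty([0,1])$. Let $\vC_2$ be
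the algebra of functions $\Phi(a,b)=\tilde\Phi(\zeta(a),\zeta(b))$ with
$\tilde\Phi\in C^\infty([0,1]^2)$. We usually abbreviate $\phi(A)$ to $\phi$.

For $\Phi\in\vC_2$, extend $\tilde\Phi$ to an element of $C_{\rm c}^\infty(\R^2)$
and write it as
$\int\hat\Phi(\sigma,\sigma')\e^{\i\sigma\zeta(a)+\i\sigma'\zeta(b)}\,\d\sigma\d\sigma'$.
For a bounded operator $X$ on $\vG$ define
\begin{equation}\label{eq:doi}
 \Phi[X]=\int\hat\Phi(\sigma,\sigma')\,
 \e^{\i\sigma\Lambda}X\e^{\i\sigma'\Lambda}\,\d\sigma\d\sigma'.
\end{equation}
In an eigenbasis of $A$ with eigenvalues $a_n$ this operator has the matrix
$\Phi(a_m,a_n)X_{mn}$. Thus it does not depend on the extension, and multiplying
$\Phi$ by a function of $a$ (of $b$) amounts to multiplying $\Phi[X]$ from the
left (right) by that function of $A$.

For $\phi\in\vC_1$ we have
\[
 \phi^{[1]}(a,b):=\frac{\phi(a)-\phi(b)}{a-b}
 =\zeta(a)\zeta(b)\,\tilde\phi^{[1]}(\zeta(a),\zeta(b)).
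\]
Since $s\zeta(s)\in\vC_1$, it follows that $\phi^{[1]},b\,\phi^{[1]}\in\vC_2$ and
$s\phi'(s)\in\vC_1$.

We fix $\delta=\min(c_0/18,1/3)$. We also fix a strictly positive
$\kappa\in\vC_1$ with
\begin{equation}\label{eq:kappa}
 \kappa(s)=\sqrt s\ \text{ for }s\geq\delta,\qquad
 \tilde\kappa'>0\ \text{ on }[0,1].
\end{equation}

A family $X=X_\lambda(t)$ of bounded operators is called \emph{slow} if it is
norm continuous in $(\lambda,t)$, is $C^1$ in $t$, and obeys
\[
 \|X\|\leq C,\qquad h\|\dot X\|\leq C\rho.
\]
Slow families form an algebra, which contains $\nu$ and $Y$ by \eqref{eq:basic}.

\begin{lemma}\label{lem:calculus}
Let $\phi\in\vC_1$ and $\Phi\in\vC_2$, and let $X$ be slow.
\begin{enumerate}[\normalfont(1)]
\item\label{it:slow} The families $\phi(A)$, $\ddt\phi(A)$ and $\Phi[X]$ are
slow, and
\begin{equation}\label{eq:derivative}
 \ddt\phi(A)=\phi^{[1]}[Y]-2\nu A\phi'(A).
\end{equation}
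\item\label{it:diag} If $\Phi$ vanishes for $a=b$, then
$\Phi=(a-b)\Psi_1=(\kappa(a)-\kappa(b))\Psi_2$ with $\Psi_1,\Psi_2\in\vC_2$.
\item\label{it:curve} If $\Phi$ vanishes for $b=\kappa(a)^2$, then
$\Phi=(\kappa(a)^2-b)\Psi_3$ with $\Psi_3\in\vC_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The derivative $\dot\Lambda=\Lambda Y\Lambda-2\nu A\Lambda^2$ is bounded, and
$\|\ddt\e^{\i\sigma\Lambda}\|\leq C|\sigma|$ by Duhamel's formula. Since
$h\leq C\rho$, the representation \eqref{eq:doi} shows that $\Phi[X]$ and
$\phi(A)$ are slow. Duhamel's formula also shows that $\ddt\tilde\phi(\Lambda)$
has the matrix $\tilde\phi^{[1]}(\zeta(a_m),\zeta(a_n))\dot\Lambda_{mn}$. This is
\eqref{eq:derivative}, whose right-hand side is slow.

For \ref{it:diag} and \ref{it:curve} let $a'=a$ and $a'=\kappa(a)^2$,
respectively. In both cases $a'\in I$ and $\zeta(a')$ is a smooth function of
$\zeta(a)$. Taylor's formula in the variable $\zeta(b)$ gives
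$\Phi=(\zeta(a')-\zeta(b))\Psi$ with $\Psi\in\vC_2$. It remains to note that
$\zeta(a')-\zeta(b)=(a'-b)\zeta(a')\zeta(b)$, and that
$(\kappa(a)-\kappa(b))/(\zeta(a)-\zeta(b))$ is a strictly positive element of
$\vC_2$.
\end{proof}

The turning points are at $A=0$, and the classically forbidden region is $A<0$.
To localize there we fix a smooth non-increasing function $\eta$, equal to a
constant $\eta_0>0$ on $(-\infty,2\delta]$ and to $0$ on $[3\delta,\infty)$. We
normalize it by $\int_0^\infty\eta(\sigma^2)^2\,\d\sigma=1$. By the choice of
$\delta$,
\begin{equation}\label{eq:positivity}
 c_0-2\nu s\geq c_0/2\quad\text{and}\quad c_0-(2\nu+1)s\geq c(M-s)
 \qquad\text{for }s\leq3\delta.
\end{equation}

\subsection{Outgoing and incoming comparison waves}
\begin{defn}\label{def:waves}
For $\lambda\geq0$ and $r\geq r_0$ let $k=k_\lambda(r)=(rh)^{-1}\kappa(A)$. Let
$U^\pm=U_\lambda^\pm$ solve
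\[
 \partial_rU^\pm=\pm\i kU^\pm,\qquad U^\pm|_{r=r_0}=1.
\]
For $\tau\in\vG$ put $\vJ_\lambda^\pm\tau=\pi^{1/2}r^{-(d-1)/2}k^{-1/2}U^\pm\tau$
for $r>r_0$, and $\vJ_\lambda^\pm\tau=0$ for $r\leq r_0$.
\end{defn}

We have $cf_\lambda\leq k\leq Cf_\lambda$, and
$k=(\lambda-V_1-r^{-2}L)^{1/2}$ on the spectral subspace $\{A\geq\delta\}$. The
generator is bounded, self-adjoint and norm continuous. So $U^\pm$ is unitary,
and for fixed $r$ it is norm continuous in $\lambda$. As $A$ is a real operator,
$U^-\bar\tau=\overline{U^+\tau}$. In the variable $t$ the equation reads
$\dot U^\pm=\pm\i h^{-1}\kappa U^\pm$. The component $y_1$ of
$\vJ^\pm_\lambda\tau$ is $\pi^{1/2}\kappa^{-1/2}U^\pm\tau$, so that
$\vJ_\lambda^\pm\tau\in\vB^*(\lambda)$.

The next lemma shows that every state leaves the region where the square root was
modified.

\begin{lemma}\label{lem:escape}
Let $\tau\in\vG$ and $\varphi(t)=U^+_\lambda(t)\tau$, and put
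\[
 \ell_\lambda(T,\tau)=\|\eta\varphi(T)\|+\bar\rho(T)^{1/2}\|\tau\|.
\]
Then
\[
 \int_T^\infty\|\eta\Lambda\varphi\|^2\,\d t\leq C\ell_\lambda(T,\tau)^2,
 \qquad\lim_{T\to\infty}\ell_\lambda(T,\tau)=0.
\]
\end{lemma}
\begin{proof}
\step{I} Let $G(s)=\int_s^{M-1}(\eta\zeta)^2\,\d s'$. Since $\zeta'=\zeta^2$, we
have $G\in\vC_1$ and $0\leq G\leq\eta^2$. By Lemma
\ref{lem:calculus}\ref{it:diag},
\[
 G^{[1]}(a,b)=-(\eta\zeta)(a)\,(\eta\zeta)(b)+(\kappa(a)-\kappa(b))\Psi(a,b)
\]
with $\Psi\in\vC_2$. The family $X=\Psi[Y]$ is slow, and \eqref{eq:derivative}
gives
\begin{align*}
 \ddt\inp{\varphi,G\varphi}
 &=-\inp{\eta\Lambda\varphi,(Y-2\nu A)\eta\Lambda\varphi}
   +\inp{\varphi,[\kappa,X]\varphi},\\
 \inp{\varphi,[\kappa,X]\varphi}
 &=\i\ddt\big(h\inp{\varphi,X\varphi}\big)+O(\rho\|\tau\|^2).
\end{align*}
We integrate and use \eqref{eq:positivity}. This proves the integral bound.

\step{II} It suffices to prove $\eta\varphi\to0$ for $\tau\in D(L)$. Write
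$\kappa(A)=\kappa(-\infty)+\Lambda\kappa_1(A)$ with $\kappa_1\in\vC_1$. This is a
continuous family of bounded operators on $D(L)$, so $\varphi$ is $C^1$ with
values in $D(L)$. Since $Q-L$ commutes with $\kappa(A)$,
\[
 \ddt\inp{\varphi,(Q-L)\varphi}=\inp{\varphi,\dot Q\varphi}\geq0.
\]
Hence $\inp{\varphi,A\varphi}$ is bounded below, which means that
$\|\Lambda^{-1/2}\varphi\|$ is bounded. H\"older's inequality gives
$\|\eta\varphi\|^6\leq\|\Lambda\eta\varphi\|^2\|\Lambda^{-1/2}\eta\varphi\|^4$,
so $\|\eta\varphi\|^6$ is integrable by Step I. The derivative of
$\|\eta\varphi\|^2$ is $\inp{\varphi,(\ddt\eta^2(A))\varphi}$, which is bounded.
Therefore $\|\eta\varphi\|\to0$.
\end{proof}

\begin{lemma}\label{lem:mean}
If $u-\vJ_\lambda^+\tau^+-\vJ_\lambda^-\tau^-\in\vB_0^*(\lambda)$, then
\[
 \lim_{R\to\infty}R^{-1}\int_{r_0<|x|<R}|k^{1/2}u|^2\,\d x
 =\pi\big(\|\tau^+\|^2+\|\tau^-\|^2\big).
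\]
In particular $u$ determines $\tau^+$ and $\tau^-$.
\end{lemma}
\begin{proof}
The remainder does not affect the limit. So with $\varphi^\pm=U^\pm\tau^\pm$ we
only need $\int^T\e^t\inp{\varphi^+,\varphi^-}\,\d t=o(\e^T)$. This follows by an
integration by parts from
\[
 \inp{\varphi^+,\varphi^-}
 =\tfrac\i2\ddt\big(h\inp{\varphi^+,\kappa^{-1}\varphi^-}\big)+O(h).\qedhere
\]
\end{proof}

\section{Quantum bounds}\label{sec:bounds}

In this section $u$ solves $(H-z)u=v$. We write
$N_u=\|u\|_{\vB^*(\lambda)}$ and $N_v=\|v\|_{\vB(\lambda)}$.

\subsection{Preliminary considerations}
By \eqref{eq:system},
\[
 \ddt\big(h\Re\inp{y_1,y_2}\big)=\|y_2\|^2-\inp{y_1,Ay_1}
 -\nu h\Re\inp{y_1,y_2}+h\Re\inp{y_1,Wy_1+\tilde g}.
\]
We multiply by $\vartheta^2$, where $\vartheta\in C^1_{\rm c}((t_0,\infty))$ is
real, and integrate. Using $A\leq M$ and $h\varepsilon\leq1$ we get
\begin{equation}\label{eq:cacc}
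 \int\vartheta^2\|y_2\|^2\,\d t\leq
 C\int\big((\vartheta^2+\dot\vartheta^2)\|y_1\|^2
 +\vartheta^2h\|y_1\|\|g\|\big)\,\d t.
\end{equation}
Consequently, if $N_u$ and $N_v$ are finite,
\begin{equation}\label{eq:ybound}
 \sup_{T\geq t_0+1}\|y\|_T\leq C(N_u+N_v),
\end{equation}
and $\|y\|_T\to0$ if moreover $u\in\vB_0^*(\lambda)$.

Now let $z\in\Gamma$ and $u=R(z)v$. Then $\int^\infty\|y\|^2\,\d t<\infty$, since
$u\in H^2(\R^d)$. Also
\[
 \int_{t_0}^\infty\varepsilon\|y_1\|^2\,\d t\leq\Im z\,\|u\|^2
 =\Im\inp{v,u}\leq N_uN_v.
\]
Taking $\vartheta$ in \eqref{eq:cacc} to be $\varepsilon^{1/2}$ times a cutoff,
we obtain
\begin{equation}\label{eq:epsbound}
 \int_{t_0+1}^\infty\varepsilon\|y\|^2\,\d t\leq CN_uN_v.
\end{equation}

For quadratic expressions in $y$ we write $e_1\simeq e_2$ if
\[
 e_1-e_2=\ddt\big(h\inp{y,Xy}\big)
 +O\big(\rho\|y\|^2+h\|y\|\|\tilde g\|\big)
\]
for some $2\times2$ matrix $X$ of slow families, independent of the solution.
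Let $X$ now be a single slow family. Differentiating $h\inp{y_1,Xy_2}$ and
$h\inp{y_2,Xy_1}$ we find
\begin{equation}\label{eq:equipartition}
 \inp{y_2,Xy_2}\simeq\inp{y_1,XAy_1}\simeq\inp{Ay_1,Xy_1}.
\end{equation}
Applying this to $X=\Psi_1[Y]$, with $\Psi_1$ from Lemma
\ref{lem:calculus}\ref{it:diag}, gives
\begin{equation}\label{eq:offdiag}
 \inp{y_1,\Phi[Y]y_1}\simeq0\quad
 \text{if $\Phi\in\vC_2$ vanishes for $a=b$}.
\end{equation}

\subsection{A monotone observable}
Let $\beta(s)=\int_0^1\eta(s\sigma^2)^2\,\d\sigma$. This is a strictly positive
element of $\vC_1$, equal to $\eta_0^2$ for $s\leq2\delta$. For $s>0$ we have
$\sqrt s\,\beta(s)=\int_0^{\sqrt s}\eta(\sigma^2)^2\,\d\sigma$. Hence
\begin{equation}\label{eq:beta}
 \beta+2s\beta'=\eta^2,\qquad s\beta^2\leq1,\qquad
 0\leq1-\sqrt s\,\beta\leq\eta^2\ \text{ for }s\geq0,
\end{equation}
where the last bound uses that $\eta$ is non-increasing and $3\delta\leq1$.
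Introduce
\[
 E=\inp{y_2,\beta y_2}+\inp{y_1,A\beta y_1},\qquad
 P=\|\eta y_2\|^2+\inp{\eta y_1,(M-A)\eta y_1}.
\]

\begin{proposition}\label{prop:monotone}
There are $t_1\geq t_0+1$, $C_1>0$ and a matrix $X$ of slow families such that
\[
 E_1=E+h\Re\inp{y,Xy},\qquad
 E_2=\exp\Big(-C_1\int_t^\infty\rho\,\d t'\Big)E_1
\]
obey the following bounds for $t\geq t_1$:
\begin{subequations}
\begin{gather}
 \dot E_1\geq cP+2\Re\inp{\beta y_2,\tilde g}-C\rho\|y\|^2-Ch\|y\|\|\tilde g\|,
 \label{eq:E1}\\
 \dot E_2\geq cP-C\|y\|\|\tilde g\|,\label{eq:E2}\\
 c\|y\|^2-CP\leq E_2\leq C\|y\|^2.\label{eq:E3}
\end{gather}
\end{subequations}
\end{proposition}
\begin{proof}
We differentiate $E$ using \eqref{eq:system}. The terms containing $h^{-1}$
cancel. With $\dot\beta=\ddt\beta(A)$ we get
\[
 \dot E=\inp{y_2,(\dot\beta-\nu\beta)y_2}
 +\inp{y_1,(\ddt(A\beta)+\nu A\beta)y_1}+2\Re\inp{\beta y_2,Wy_1+\tilde g}.
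\]
Formula \eqref{eq:derivative} also applies to $s\beta(s)$, since
$s\beta-\eta_0^2s\in\vC_1$, and $(s\beta)^{[1]}\in\vC_2$. We apply
\eqref{eq:equipartition} to the first term and obtain
\begin{gather*}
 \dot E\simeq\inp{y_1,(\Phi[Y]-2\nu A(\beta+2A\beta'))y_1}
 +2\Re\inp{\beta y_2,\tilde g};\\
 \Phi=b\,\beta^{[1]}+(s\beta)^{[1]}\in\vC_2.
\end{gather*}
By \eqref{eq:beta} we have $\Phi(a,a)=\eta(a)^2$. So \eqref{eq:offdiag} allows us
to replace $\Phi[Y]$ by $\eta Y\eta$. Moreover
$\|\eta y_2\|^2\simeq\inp{\eta y_1,A\eta y_1}$ by \eqref{eq:equipartition}.
Altogether
\[
 \dot E\simeq\|\eta y_2\|^2+\inp{\eta y_1,(Y-(2\nu+1)A)\eta y_1}
 +2\Re\inp{\beta y_2,\tilde g}.
\]
Taking real parts and using \eqref{eq:positivity} gives \eqref{eq:E1}.

On $I$ we have $c\leq\beta\leq C$ and $c-C\eta^2(M-s)\leq s\beta\leq C$. Hence
$c\|y\|^2-CP\leq E\leq C\|y\|^2$. The same holds for $E_1$ at large $t$, since
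$h\to0$. Now choose $C_1$ so large that $C_1\rho E_1$ absorbs the term
$-C\rho\|y\|^2$ of \eqref{eq:E1}. This costs a term $O(\rho P)$, which is
absorbed by $cP$ for $t\geq t_1$ if $t_1$ is large. We obtain \eqref{eq:E2} and
\eqref{eq:E3}.
\end{proof}

\begin{lemma}\label{lem:apriori}
Let $t_1+1<t_2\leq\infty$, and let $u$ be a solution in $\{r<\e^{t_2}\}$ which is
$H^2$ on bounded subsets. Suppose
\[
 \int_{t_1}^{t_2}\|y\|\|\tilde g\|\,\d t\leq D\quad\text{and}\quad
 \liminf_{t\to t_2}E_2(t)\leq D.
\]
Then for $t_1\leq T\leq t_2-1$, with constants independent of $t_2$,
\[
 \|y\|_T^2+\int_T^{t_2}P\,\d t
 \leq CD+C\e^{-cT}\|u\|^2_{H^2(r<\e^{t_1})}.
\]
\end{lemma}
\begin{proof}
Put $p(T)=\int_T^{t_2}P\,\d t$. By \eqref{eq:E2} we have $E_2(T)+cp(T)\leq CD$.
In particular $p(t_1)\leq CD+C\|u\|^2_{H^2(r<\e^{t_1})}$ by the trace theorem. By
\eqref{eq:E3} we have $-E_2\leq CP=-C\dot p$. Thus $\dot p+cp\leq CD$, which
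gives the bound on $p$. Finally \eqref{eq:E3} gives $\|y\|^2\leq CD+CP$.
\end{proof}

For $z=\lambda$ we can take $t_2=\infty$ and $D=C(N_u+N_v)^2$, by
\eqref{eq:ybound} and \eqref{eq:E3}. In view of \eqref{eq:elliptic} this yields
\begin{equation}\label{eq:Pbound}
 \int_{t_1}^\infty P\,\d t\leq C(N_u+N_v)^2.
\end{equation}

\subsection{Absence of small eigenfunctions}
\begin{proposition}\label{prop:rellich}
For all $\lambda\geq0$ we have $\vE_\lambda\cap\vB_0^*(\lambda)=\{0\}$.
\end{proposition}
\begin{proof}
\step{I} Let $u$ be in the intersection, so that $\|y\|_T\to0$. By \eqref{eq:E2}
and \eqref{eq:E3} the function $n=-E_2$ is non-increasing and non-negative. Then
\eqref{eq:E3} gives $\|y\|^2\leq CP$, and therefore
\[
 \int_T^\infty\|y\|^2\,\d t\leq Cn(T).
\]
Furthermore
\[
 \ddt\big(h\Re\inp{y_1,\beta y_2}\big)
 \geq\inp{y_2,\beta y_2}-\inp{y_1,A\beta y_1}-C\rho\|y\|^2
 \geq n-C\rho\|y\|^2.
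\]
Integrate this against $\vartheta(t-T)$, where
$0\leq\vartheta\in C_{\rm c}^\infty((0,3))$ equals $1$ on $[1,2]$. We get
\[
 n(T+2)\leq C\rho(T)\int_T^\infty\|y\|^2\,\d t\leq C\rho(T)n(T).
\]
Since $\rho\to0$, the function $n$ decays faster than any exponential. So
$\int^\infty\e^{mt}\|y\|^2\,\d t<\infty$ for all $m$.

\step{II} Following \cite{Ka2}, put $w_m=\e^{mt}w$ and
\[
 K_m=\|\dot w_m\|^2+\inp{w_m,(m^2+Q-L)w_m}.
\]
The equation gives
\[
 \dot K_m=4m\|\dot w_m\|^2+\inp{w_m,\dot Qw_m}+2\Re\inp{\dot w_m,r^2V_2w_m}.
\]
Since $\dot Q\geq c_0h^{-2}$ and $|r^2V_2|\leq Ch^{-1}$, this is non-negative for
large $m$. Also $K_m\leq C_m\e^{(2m+1)t}\|y\|^2$, so $\liminf K_m\leq0$ by
Step I. Hence $K_m(t)\leq0$ for all $t\geq t_1$ and all large $m$. Thus
$m^2\|w\|^2\leq\inp{w,(L-Q)w}$ for all large $m$, which forces $w(t)=0$. By
unique continuation $u=0$.
\end{proof}

\subsection{Resolvent bounds and radiation condition}
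We split $y$ into the components
\[
 \psi^\pm=\tfrac12\big(\kappa^{1/2}y_1\mp\i\kappa^{-1/2}y_2\big).
\]
Then
\begin{equation}\label{eq:psi}
 y_1=\kappa^{-1/2}(\psi^++\psi^-),\qquad
 \|y\|\asymp\|\psi^+\|+\|\psi^-\|,\qquad j=\|\psi^+\|^2-\|\psi^-\|^2.
\end{equation}
By \eqref{eq:kappa} and \eqref{eq:beta} we have $|\kappa^{-1}-\beta|\leq C\eta^2$
and $|\kappa-s\beta|\leq C\eta^2(M-s)$ on $I$. Therefore
\begin{equation}\label{eq:Epsi}
 4\|\psi^-\|^2=\inp{y_1,\kappa y_1}+\inp{y_2,\kappa^{-1}y_2}-2j=E-2j+O(P).
\end{equation}
A solution $u\in\vB^*(\lambda)$ of $(H-\lambda)u=v$ is called \emph{outgoing} if
$\|\psi^-\|_T\to0$. Equivalently,
$f_\lambda^{-1}(\partial_r-\i k)u\in\vB_0^*(\lambda)$ on $\{r>r_0\}$.

\begin{proposition}\label{prop:lap}
For all $z\in\Gamma$ and $v\in\vB(|z|)$
\begin{equation}\label{eq:lap}
 \|R(z)v\|_{\vB^*(|z|)}\leq C\|v\|_{\vB(|z|)}.
\end{equation}
Let $\lambda\in[0,\lambda_0)$ and $v\in\vB(\lambda)$. As $\Gamma\ni z\to\lambda$,
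the functions $R(z)v$ converge in $H^2_\loc$. The limit $R(\lambda+\i0)v$ obeys
\eqref{eq:lap}, and it is the only outgoing solution of $(H-\lambda)u=v$ in
$\vB^*(\lambda)$.
\end{proposition}
\begin{proof}
\step{I} Let $u=R(z)v$. By \eqref{eq:ybound} and \eqref{eq:epsbound}, Lemma
\ref{lem:apriori} applies with $t_2=\infty$ and $D=C(N_u+N_v)N_v$. Thus
\begin{equation}\label{eq:tail}
 \|y\|_T^2\leq C(N_u+N_v)N_v+C\e^{-cT}(N_u+N_v)^2.
\end{equation}
Suppose \eqref{eq:lap} fails. Then there are $u_n=R(z_n)v_n$ with $N_{u_n}=1$ and
$N_{v_n}\to0$, and we may assume that $z_n$ converges. The limit cannot be
non-real, since then $\|u_n\|_{L^2}\to0$. So $z_n\to\lambda\geq0$.

By local compactness we may assume that $u_n\to u$ in $H^2_\loc$. Then
$(H-\lambda)u=0$, and $u\in\vB_0^*(\lambda)$ by \eqref{eq:tail}. Proposition
\ref{prop:rellich} gives $u=0$. Together with \eqref{eq:tail} this implies
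$N_{u_n}\to0$, a contradiction.

\step{II} Again let $u=R(z)v$. Write $\mathcal O$ for terms that are
$O(\rho(1+\varepsilon)\|y\|^2+\|y\|\|g\|)$. From \eqref{eq:E1}, \eqref{eq:flux}
and \eqref{eq:system} we obtain
\begin{align*}
 \dot E_1&\geq2\gamma\varepsilon\Re\inp{\beta y_2,y_1}
   -\varepsilon\|\beta y_2\|^2-\varepsilon\|y_1\|^2+\mathcal O,\\
 -2\ddt j&=2\varepsilon\|y_1\|^2+\mathcal O,\\
 \ddt\big(h\varepsilon\Re\inp{y_1,\beta^2y_2}\big)
  &=\varepsilon\|\beta y_2\|^2-\varepsilon\inp{y_1,A\beta^2y_1}
   +\gamma h\varepsilon^2\|\beta y_1\|^2+\mathcal O,\\
 -\ddt\big(\gamma h\varepsilon\inp{y_1,\beta y_1}\big)
  &=-2\gamma\varepsilon\Re\inp{\beta y_2,y_1}+\mathcal O.
\end{align*}
Add these lines and use $A\beta^2\leq1$. It follows that
\[
 \mathcal R=E_1-2j+h\varepsilon\Re\inp{y_1,\beta^2y_2}
 -\gamma h\varepsilon\inp{y_1,\beta y_1}
\]
obeys $\dot{\mathcal R}\geq\mathcal O$. Since $\mathcal R\leq C\|y\|^2$ and
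$\|y\|^2$ is integrable, $\liminf\mathcal R\leq0$. We integrate to infinity and
use \eqref{eq:ybound}, \eqref{eq:epsbound} and \eqref{eq:lap}. The result is
\begin{equation}\label{eq:rad}
 \mathcal R(t)\leq C\bar\rho(t)N_v^2+CN_v\sum_{n\geq0}\|g\|_{t+n};
 \quad t\geq t_1.
\end{equation}

\step{III} Let $v\in\vB(\lambda)$ and $\Gamma\ni z_n\to\lambda$. For large $n$ we
have $f_{|z_n|}\geq f_\lambda/2$. By \eqref{eq:lap} and local compactness, a
subsequence of $R(z_n)v$ converges in $H^2_\loc$ to a solution
$u\in\vB^*(\lambda)$ with $N_u\leq CN_v$.

For fixed $t$ we have $\varepsilon(t)\to0$ along the sequence. So \eqref{eq:rad}
shows that $u$ satisfies $\limsup_{t\to\infty}(E_1-2j)\leq0$. By \eqref{eq:Epsi},
\eqref{eq:ybound} and \eqref{eq:Pbound}, the solution $u$ is outgoing.

The difference of two outgoing solutions has $j=0$ by \eqref{eq:flux}. By
\eqref{eq:psi} it lies in $\vB_0^*(\lambda)$, so it vanishes by Proposition
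\ref{prop:rellich}. Hence the outgoing solution is unique, and the whole family
converges.
\end{proof}

Complex conjugation gives the corresponding results for $R(\lambda-\i0)$. By
\eqref{eq:lap} the tails of the integral $\inp{v,R(z)v}$ are uniformly small, so
this quantity converges as well. Since $\vB(0)\subseteq\vB(\lambda)$ for all
$\lambda$, we conclude that for $v\in\vB(0)$ the functions
\begin{equation}\label{eq:continuous}
 z\mapsto R(z)v\in H^2_\loc,\qquad z\mapsto\inp{v,R(z)v}
\end{equation}
extend continuously to $\Gamma\cup[0,\lambda_0)$.

\section{Distorted Fourier transform}\label{sec:fourier}

From now on $z=\lambda\geq0$. Fix a real $\chi\in\vC_1$ with $\chi=0$ for
$s\leq\delta$ and $\chi=1$ for $s\geq2\delta$. Note that $|1-\chi|\leq C\eta$.

\begin{lemma}\label{lem:pairing}
There is a row $X=(X_1,X_2)$ of slow families with the following property. Let
$u$ solve $(H-\lambda)u=v$ and put $\Xi=\chi\psi^++hXy$. Then for all
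$\tau\in\vG$, with $\varphi=U^+\tau$, and for $t_1\leq T\leq T'$,
\begin{multline}\label{eq:pairing}
 \big|\inp{\varphi(T'),\Xi(T')}-\inp{\varphi(T),\Xi(T)}\big|\\
 \leq C\ell_\lambda(T,\tau)\Big(\int_T^{T'}P\,\d t\Big)^{1/2}
 +C\|\tau\|\int_T^{T'}\big(\rho\|y\|+\|g\|\big)\,\d t.
\end{multline}
\end{lemma}
\begin{proof}
In this proof $\simeq$ means equality up to $\ddt(h\inp{\varphi,Xy})$, with a
slow row $X$ independent of $\tau$ and $u$, and up to
$O(\|\tau\|(\rho\|y\|+\|g\|))$. For a slow family $Z$, differentiation of
$h\inp{\varphi,Zy_1}$ and $h\inp{\varphi,Zy_2}$ gives
\[
 \inp{\varphi,Zy_2}\simeq\i\inp{\varphi,\kappa Zy_1},\qquad
 \inp{\varphi,ZAy_1}\simeq-\i\inp{\varphi,\kappa Zy_2}.
\]
Hence $\inp{\varphi,(\kappa^2Z-ZA)y_1}\simeq0$. By Lemma
\ref{lem:calculus}\ref{it:curve} this implies
\begin{equation}\label{eq:offcurve}
 \inp{\varphi,\Phi[Y]y_1}\simeq0\quad
 \text{if $\Phi\in\vC_2$ vanishes for $b=\kappa(a)^2$}.
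\end{equation}

Put $G=\tfrac12\chi\kappa^{-1/2}$, so that $\chi\psi^+=\kappa Gy_1-\i Gy_2$. In
the derivative of $\inp{\varphi,\chi\psi^+}$ the terms containing $h^{-1}$ add up
to $\i h^{-1}\inp{\varphi,G(A-\kappa^2)y_1}$, which is zero. What remains is
\begin{align*}
 \ddt\inp{\varphi,\chi\psi^+}
 &\simeq\inp{\varphi,(\ddt(\kappa G)+\tfrac\nu2\kappa G)y_1}
   -\i\inp{\varphi,(\dot G-\tfrac\nu2G)y_2}\\
 &\simeq\inp{\varphi,(\ddt(\kappa G)+\kappa\dot G)y_1}
 =\inp{\varphi,(\Phi[Y]-2\nu A\chi_1)y_1},
\end{align*}
where
\[
 \Phi=(\kappa G)^{[1]}+\kappa(a)G^{[1]},\qquad
 \chi_1=(\kappa G)'+\kappa G'=\kappa^{1/2}\chi'.
\]
The function $\Phi(a,b)-\chi_1(a)\eta(b)/\eta_0$ vanishes for $b=\kappa(a)^2$.
Indeed, if $a\geq\delta$ then $b=a$, and $\eta=\eta_0$ on the support of
$\chi_1$. If $a<\delta$ then also $b<\delta$, and both terms are zero. So
\eqref{eq:offcurve} gives
\[
 \ddt\inp{\varphi,\chi\psi^+}\simeq
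 \eta_0^{-1}\inp{\chi_1\varphi,(Y-2\nu A)\eta y_1}.
\]
As $\chi_1$ is supported in $[\delta,2\delta]$, the right-hand side is bounded by
$C\|\eta\Lambda\varphi\|P^{1/2}$. We integrate and apply the Cauchy--Schwarz
inequality and Lemma \ref{lem:escape}.
\end{proof}

\subsection{Asymptotics of solutions}
\begin{proposition}\label{prop:asymptotics}
Let $u\in\vB^*(\lambda)$ and $(H-\lambda)u=v\in\vB(\lambda)$. There are unique
$\tau^\pm=\tau^\pm(u)\in\vG$ with
\begin{equation}\label{eq:asymptotics}
 u-\vJ_\lambda^+\tau^+-\vJ_\lambda^-\tau^-\in\vB_0^*(\lambda).
\end{equation}
The solution is outgoing if and only if $\tau^-=0$. For two such pairs $(u,v)$
and $(u',v')$,
\begin{equation}\label{eq:green}
 \inp{v,u'}-\inp{u,v'}=2\pi\i\big(\inp{\tau^+(u),\tau^+(u')}
 -\inp{\tau^-(u),\tau^-(u')}\big).
\end{equation}
\end{proposition}
\begin{proof}
Take the supremum over $\|\tau\|=1$ in \eqref{eq:pairing}, noting that
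$\ell_\lambda(T,\tau)\leq C$. By \eqref{eq:ybound} and \eqref{eq:Pbound} the norm
limit
\begin{equation}\label{eq:limit}
 \tau^+=\pi^{-1/2}\lim_{t\to\infty}U^+(t)^*\Xi(t)
\end{equation}
exists. Since $\|\psi^+-\Xi\|\leq CP^{1/2}+Ch\|y\|$, we have
$\|\psi^+-\pi^{1/2}U^+\tau^+\|_T\to0$. Applying this to $\bar u$ gives
$\tau^-(u)=\overline{\tau^+(\bar u)}$ with
$\|\psi^--\pi^{1/2}U^-\tau^-\|_T\to0$.

Now \eqref{eq:asymptotics} follows from \eqref{eq:psi}, and uniqueness follows
from Lemma \ref{lem:mean}. Average $j$ over $[T,T+1]$ and let $T\to\infty$. By
\eqref{eq:flux} and \eqref{eq:psi} this gives
$\Im\inp{v,u}=\pi(\|\tau^+\|^2-\|\tau^-\|^2)$, and polarization yields
\eqref{eq:green}.
\end{proof}

\subsection{Definition and continuity}
\begin{defn}
For $\lambda\geq0$ and $v\in\vB(\lambda)$ let
$F^\pm(\lambda)v=\tau^\pm(R(\lambda\pm\i0)v)$.
\end{defn}

Thus $F^-(\lambda)\bar v=\overline{F^+(\lambda)v}$, and
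\begin{equation}\label{eq:resasymp}
 R(\lambda\pm\i0)v-\vJ_\lambda^\pm F^\pm(\lambda)v\in\vB_0^*(\lambda).
\end{equation}
By \eqref{eq:green} we have
$\|F^\pm(\lambda)v\|^2=\pi^{-1}\Im\inp{v,R(\lambda+\i0)v}$. So the operators
$F^\pm(\lambda):\vB(\lambda)\to\vG$ are bounded, uniformly for bounded $\lambda$,
and
\begin{equation}\label{eq:FF}
 F^\pm(\lambda)^*F^\pm(\lambda)=\delta(\lambda).
\end{equation}

\begin{proposition}\label{prop:continuity}
For $v\in\vB(0)$ the maps $[0,\infty)\ni\lambda\mapsto F^\pm(\lambda)v\in\vG$ are
continuous.
\end{proposition}
\begin{proof}
The norm is continuous by \eqref{eq:continuous}, so it suffices to prove weak
continuity of $F^+(\lambda)v$. Let $\Xi_\lambda$ belong to $u=R(\lambda+\i0)v$.
Let $g_0$ be the function $g$ at $\lambda=0$, and note that $\|g\|\leq\|g_0\|$
for all $\lambda$. The bounds \eqref{eq:ybound} and \eqref{eq:Pbound} are uniform
in $\lambda$ by \eqref{eq:lap}. Letting $T'\to\infty$ in \eqref{eq:pairing} we
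therefore get
\[
 \big|\pi^{1/2}\inp{\tau,F^+(\lambda)v}
 -\inp{U_\lambda^+(T)\tau,\Xi_\lambda(T)}\big|
 \leq C_v\,\ell_\lambda(T,\tau)+C\|\tau\|\sum_{n\geq0}\|g_0\|_{T+n}.
\]
For fixed $T$, both the right-hand side and the second term on the left are
continuous in $\lambda$. At any given energy the right-hand side tends to zero as
$T\to\infty$, by Lemma \ref{lem:escape}. This proves continuity at that energy.
\end{proof}

\section{Characterization of generalized eigenfunctions}\label{sec:char}

Let $u\in\vE_\lambda$. Taking $u'=u$ and $u'=R(\lambda\pm\i0)v'$ in
\eqref{eq:green} we find
\begin{equation}\label{eq:representation}
 \|\tau^+(u)\|=\|\tau^-(u)\|,\qquad
 u=\pm2\pi\i F^\pm(\lambda)^*\tau^\pm(u).
\end{equation}
Together with Lemma \ref{lem:mean} this gives
\begin{equation}\label{eq:twosided}
 c\|u\|_{\vB^*(\lambda)}\leq\|\tau^\pm(u)\|\leq C\|u\|_{\vB^*(\lambda)}.
\end{equation}
It remains to show that every amplitude occurs.

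\begin{proposition}\label{prop:onto}
For all $\lambda\geq0$ the maps $\tau^\pm:\vE_\lambda\to\vG$ are onto.
\end{proposition}
\begin{proof}
By conjugation it suffices to consider $\tau^+$. Its range is closed by
\eqref{eq:twosided}, since $\vE_\lambda$ is closed in $\vB^*(\lambda)$. We show
that the range contains $D(L)$. So let $\tau\in D(L)$ and $\varphi=U^+\tau$.
Recall from the proof of Lemma \ref{lem:escape} that $\varphi(t)\in D(L)$.

\step{I} For each integer $n>t_1+1$ we solve
\begin{equation}\label{eq:bvp}
 (H-\lambda)u_n=0\ \text{ in }\{r<\e^n\},\qquad\psi_n^+(n)=\varphi(n).
\end{equation}
Written out, the boundary condition is
\[
 \partial_ru_n+\big(\i k+\tfrac{d-2}{2r}\big)u_n
 =2\i r^{-(d-1)/2}k^{1/2}\varphi(n).
\]
The associated form on $H^1(r<\e^n)$ is a compact perturbation of the inner
product, so the Fredholm alternative applies. Each of $k$ and $k^{1/2}$ is the
sum of a scalar and a bounded operator $\vG\to D(L)$. Hence the Neumann data of a
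weak solution lie in $H^{1/2}(S^{d-1})$, and the solution is in $H^2(r<\e^n)$.

By \eqref{eq:flux} its flux vanishes, so
\begin{equation}\label{eq:balance}
 \|\psi_n^-(n)\|=\|\psi_n^+(n)\|=\|\tau\|.
\end{equation}
For $\tau=0$ the Cauchy data therefore vanish. We can then extend $u_n$ by zero,
and unique continuation gives $u_n=0$. Thus \eqref{eq:bvp} has a unique solution.

\step{II} By \eqref{eq:balance} and \eqref{eq:E3}, Lemma \ref{lem:apriori}
applies with $t_2=n$ and $D=C\|\tau\|^2$. Let $y^{(n)}$ and $P_n$ belong to
$u_n$, and put $b_n=\|u_n\|_{H^2(r<\e^{t_1})}$. Then
\begin{equation}\label{eq:unif}
 \|y^{(n)}\|_T^2+\int_T^nP_n\,\d t\leq C\|\tau\|^2+C\e^{-cT}b_n^2;
 \quad t_1\leq T\leq n-1.
\end{equation}
Suppose $b_n\to\infty$ along a subsequence. By \eqref{eq:unif} and local
compactness, a further subsequence of $u_n/b_n$ converges in $H^2_\loc$ to a
non-zero element of $\vE_\lambda\cap\vB_0^*(\lambda)$. This contradicts
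Proposition \ref{prop:rellich}. So $b_n$ is bounded, and a subsequence of $u_n$
converges in $H^2_\loc$ to some $u\in\vE_\lambda$.

\step{III} Let $\tau'\in\vG$ and $\varphi'=U^+\tau'$. By \eqref{eq:pairing} and
\eqref{eq:unif},
\[
 \big|\inp{\varphi'(n),\Xi_n(n)}-\inp{\varphi'(T),\Xi_n(T)}\big|
 \leq C_\tau\,\ell_\lambda(T,\tau'),
\]
uniformly in $n\geq T+1$. By \eqref{eq:bvp} and \eqref{eq:balance} we have
$\Xi_n(n)=\chi\varphi(n)+O(h(n))$. Moreover $(1-\chi)\varphi(n)\to0$ by Lemma
\ref{lem:escape}. So the first inner product tends to $\inp{\tau',\tau}$.

Let first $n\to\infty$ along the subsequence and then $T\to\infty$. By
\eqref{eq:limit} we obtain $\inp{\tau',\tau}=\pi^{1/2}\inp{\tau',\tau^+(u)}$.
Hence $\tau=\tau^+(\pi^{1/2}u)$.
\end{proof}

We can now collect our results.

\begin{thm}\label{thm:main}
Suppose Condition \ref{cond:main}; for instance, let $V$ be any potential of the
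class \eqref{eq:class}. Let $\lambda\geq0$.
\begin{enumerate}[\normalfont(1)]
\item\label{it:m1} For every $\tau\in\vG$ there are unique $\tilde\tau\in\vG$ and
$u\in\vE_\lambda$ such that
\begin{equation}\label{eq:main}
 u-\vJ_\lambda^+\tau+\vJ_\lambda^-\tilde\tau\in\vB_0^*(\lambda).
\end{equation}
Conversely, every $u\in\vE_\lambda$ obeys \eqref{eq:main} for a unique pair
$\tau,\tilde\tau\in\vG$.
\item\label{it:m2} These quantities are related by
\begin{gather*}
 u=2\pi\i F^+(\lambda)^*\tau=2\pi\i F^-(\lambda)^*\tilde\tau,\\
 2\pi\|\tau\|^2=\lim_{R\to\infty}R^{-1}\int_{r_0<|x|<R}|k_\lambda^{1/2}u|^2\,\d x.
\end{gather*}
The wave matrices $F^\pm(\lambda)^*:\vG\to\vE_\lambda$ are bi-continuous
isomorphisms, with bounds that are uniform for bounded $\lambda$.
\item\label{it:m3} The operators $F^\pm(\lambda):\vB(\lambda)\to\vG$ are onto,
and $\Ran\delta(\lambda)=\vE_\lambda$.
\item\label{it:m4} The scattering matrix $S(\lambda):\tilde\tau\mapsto\tau$ is
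unitary on $\vG$ and obeys $F^+(\lambda)=S(\lambda)F^-(\lambda)$. It is strongly
continuous in $\lambda\in[0,\infty)$.
\item\label{it:m5} The maps $v\mapsto F^\pm(\cdot)v$, $v\in\vB(0)$, extend to
bounded operators $F^\pm:L^2(\R^d)\to L^2(\R_+;\vG)$ that vanish on
$\Ran1_{(-\infty,0)}(H)$. They are unitary on $\Ran1_{[0,\infty)}(H)$ and
transform $H$ there into multiplication by $\lambda$.
\end{enumerate}
\end{thm}
\begin{proof}
For $u\in\vE_\lambda$, Proposition \ref{prop:asymptotics} shows that
\eqref{eq:main} holds exactly when $\tau=\tau^+(u)$ and $\tilde\tau=-\tau^-(u)$.
So \ref{it:m1} and \ref{it:m2} follow from \eqref{eq:representation},
\eqref{eq:twosided}, Proposition \ref{prop:onto} and Lemma \ref{lem:mean}.

Since $F^\pm(\lambda)^*$ is bounded below, $F^\pm(\lambda)$ is onto by the closed
range theorem. Then \eqref{eq:FF} gives \ref{it:m3}.

The operator $S(\lambda)$ is isometric by \eqref{eq:representation} and onto by
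Proposition \ref{prop:onto}. By \ref{it:m2} we have
$F^+(\lambda)^*S(\lambda)=F^-(\lambda)^*$, and hence
$F^+(\lambda)=S(\lambda)F^-(\lambda)$. For $v\in\vB(0)$ and $\lambda'\to\lambda$,
Proposition \ref{prop:continuity} gives
\[
 \|(S(\lambda')-S(\lambda))F^-(\lambda)v\|
 \leq\sum_\pm\|F^\pm(\lambda')v-F^\pm(\lambda)v\|\to0.
\]
The vectors $F^-(\lambda)v$ are dense in $\vG$, because $\vB(0)$ is dense in
$\vB(\lambda)$. This proves \ref{it:m4}.

Zero is not an eigenvalue, by Proposition \ref{prop:rellich}. Stone's formula,
\eqref{eq:continuous} and \eqref{eq:FF} therefore give
\[
 \inp{v,\phi(H)v'}=\int_0^\infty\phi(\lambda)
 \inp{F^\pm(\lambda)v,F^\pm(\lambda)v'}\,\d\lambda
\]
for $v,v'\in\vB(0)$ and bounded Borel functions $\phi$ supported in
$[0,\infty)$. Thus $F^\pm$ extends to a partial isometry with initial space
$\Ran1_{[0,\infty)}(H)$. Expanding $\|F^\pm\phi(H)v-\phi F^\pm v\|^2$ with the
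same formula shows that $F^\pm\phi(H)=\phi F^\pm$.

Suppose $\Psi$ is orthogonal to the range. Then for almost every $\lambda$ we
have $\inp{\Psi(\lambda),F^\pm(\lambda)v}=0$ for all $v$ in a countable dense
subset of $\vB(0)$. Hence $\Psi=0$, and \ref{it:m5} follows.
\end{proof}

\subsection{Absence of a scalar phase}\label{subsec:noscalar}
In \cite[Section 5]{Sk2} the operator $\vJ_0^+$ of \eqref{eq:resasymp} is
replaced by a map $\tau\mapsto a(x)\tau(\sigma(x))$. There $a$ is $\e^{\i S}$
times a Jacobian factor, and $\sigma(x)$ is the initial direction of the geodesic
from the origin to $x$. We show that no map of this form works for the whole
class \eqref{eq:class}. The mechanism, a harmonic oscillator transverse to an
attracting ray, is known for potentials of order zero from the work of Hassell,
Melrose and Vasy \cite{HMV}.

Let $d\geq2$, $\mu\in(0,2)$ and $\alpha>\nu_0/2$. Let $\theta\in\R^{d-1}$ be
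normal coordinates centred at a point of $S^{d-1}$. Choose a smooth function
$p>0$ on $S^{d-1}$ with $p=1-\alpha^2|\theta|^2$ near that point, and put
\begin{equation}\label{eq:example}
 V=V_1=-\chi_+(r)r^{-\mu}p(\omega)-(1-\chi_+(r))\,2^{-\mu}\min p.
\end{equation}
Here $\chi_+$ is smooth and non-decreasing, with $\chi_+=0$ for $r\leq1$ and
$\chi_+=1$ for $r\geq2$. Then $-2V-x\cdot\nabla V\geq(2-\mu)|V|$, so
\eqref{eq:class} holds.

\begin{thm}\label{thm:noscalar}
For the potential \eqref{eq:example} there do not exist a measurable function
$a:\R^d\to\C$, a measurable map $\sigma:\R^d\to S^{d-1}$ pulling back null sets
to null sets, and a surjection $F:\vB(0)\to\vG$ such that
\[
 R(0+\i0)v-a\cdot(Fv)\circ\sigma\in\vB_0^*(0)\quad\text{for all }v\in\vB(0).
\]
\end{thm}
\begin{proof}
\step{I} We construct two outgoing beams. Take $\lambda=0$ and $r_0=2$, so that
$\nu=\nu_0$, $h=\e^{-\nu t}$ and $A=p-h^2L$. Put $n=d-1$,
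$\Omega=(\alpha^2-\nu^2/4)^{1/2}$ and $\xi=h^{-1/2}\theta$. For $m=0,1$ let
\[
 b_m=\chi_0(\theta)\,h^{-n/4}\,\e^{-\i\nu|\xi|^2/4}\,
 \e^{-\i(n/2+m)\Omega t}\,\xi_1^m\,\e^{-\Omega|\xi|^2/2},\qquad
 w_m=h^{1/2}\e^{\i/(\nu h)}b_m.
\]
Here $\chi_0$ is a real cutoff, equal to $1$ near $\theta=0$ and supported where
$p=1-\alpha^2|\theta|^2$.

The function $\xi_1^m\e^{-\Omega|\xi|^2/2}$ is an eigenfunction of
$-\Delta_\xi+\Omega^2|\xi|^2$ with eigenvalue $(n+2m)\Omega$. Also
\[
 \Delta_\xi+\i\nu(\xi\cdot\nabla_\xi+\tfrac n2)
 =(\nabla_\xi+\tfrac{\i\nu}2\xi)^2+\tfrac{\nu^2}4|\xi|^2.
\]
These two facts give
\[
 2\i h^{-1}\dot b_m+\Delta_\theta b_m-h^{-2}\alpha^2|\theta|^2b_m=0,
\]
apart from rapidly decreasing terms containing derivatives of $\chi_0$.

In $\vG$ the functions $b_m$, $\dot b_m$, $\ddot b_m$ and
$(L+\Delta_\theta)b_m$ are $O(1)$. For the last one we use that in normal
coordinates $L+\Delta_\theta$ has the form
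$O(|\theta|^2)\partial^2+O(|\theta|)\partial+O(1)$. Hence
\begin{align*}
 \ddot w_m+(Q-L)w_m
 &=h^{1/2}\e^{\i/(\nu h)}\big(2\i h^{-1}\dot b_m-Lb_m-h^{-2}(1-p)b_m+O(1)\big)\\
 &=O(h^{1/2}).
\end{align*}
Let $u_m=r^{-(d-2)/2}w_m$, smoothly cut off to large $r$, and let $v_m=Hu_m$.
Then $g=O(h)$, so $v_m\in\vB(0)$.

For $u_m$ and large $t$ we have $y_1=\e^{\i/(\nu h)}b_m$, $y_2=\i y_1+O(h)$ and
$(A-1)y_1=O(h)$. Since $|\kappa(s)-1|\leq C|s-1|$, it follows that
$\psi^-=O(h)$. So $u_m=R(0+\i0)v_m$ by Proposition \ref{prop:lap}. Finally, for
some $c_1>0$,
\begin{equation}\label{eq:beats}
 \int_{S^{d-1}}|\Re(\bar b_0b_1)|\,\d\omega=(c_1+o(1))\,|\cos\Omega t|.
\end{equation}

\step{II} Suppose $a$, $\sigma$ and $F$ exist, and put $\tau_m=Fv_m$. The
function $\tau=|\Re(\bar\tau_0\tau_1)|^{1/2}$ lies in $\vG$, so $\tau=Fv$ for
some $v\in\vB(0)$. Almost everywhere
\[
 |a\cdot\tau\circ\sigma|^2
 =\big|\Re\big(\overline{a\cdot\tau_0\circ\sigma}\;
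 a\cdot\tau_1\circ\sigma\big)\big|.
\]
Let $y_1$ now belong to $R(0+\i0)v$. The assumed asymptotics, \eqref{eq:norms},
\eqref{eq:beats} and the Cauchy--Schwarz inequality give, for fixed
$l\in(0,1]$ and $T\to\infty$,
\[
 \int_T^{T+l}\|y_1\|^2\,\d t=c_1\int_T^{T+l}|\cos\Omega t|\,\d t+o(1).
\]
By \eqref{eq:resasymp} and the unitarity of $U^+$, the left-hand side lies
between $cl\|F^+(0)v\|^2-o(1)$ and $Cl\|F^+(0)v\|^2+o(1)$, with constants
independent of $l$.

Let $T\to\infty$ through the zeros of $\cos\Omega t$. We get
$\|F^+(0)v\|^2\leq Cl$ for every $l$, so $F^+(0)v=0$. But then
$\int_T^{T+1}|\cos\Omega t|\,\d t\to0$, which is false.
\end{proof}

\subsection{Concluding remarks}\label{subsec:remarks}

\subsubsection{Comparison with the earlier theory}
Under the hypotheses of \cite[Theorem 6.3]{Sk2}, the operators
$F_{\rm Sk}^\pm(\lambda)$ of that paper are also onto and obey \eqref{eq:FF}.
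Hence $F^\pm_{\rm Sk}(\lambda)=D^\pm(\lambda)F^\pm(\lambda)$ with unitary
$D^\pm(\lambda)$, and the two scattering matrices are related by
$S_{\rm Sk}(\lambda)=D^+(\lambda)S(\lambda)D^-(\lambda)^{-1}$. For the same
reason, another choice of $r_0$ or $\kappa$ changes our operators only by such
unitary factors. We have not addressed time-dependent wave operators, nor the
H\"older continuity of the resolvent that is known for the classes of
\cite{FS,IT}.

\subsubsection{The integrability of $\varrho$}
Condition \ref{cond:main} allows $\varrho=C(\ln r)^{-1-\epsilon}$. A construction
of von Neumann--Wigner type shows that $\varrho=C/\ln r$ cannot be allowed, either
in \ref{it:reg} or in \ref{it:short}.

Let $V^0$ be \eqref{eq:example} with $p\equiv1$, and let $\lambda=0$. Take a
non-zero real radial solution of $(-\Delta+V^0)u=0$ in $\{r\leq2\}$. We continue
it as a solution for the potential $V^0+\tilde V$. Write
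$y=N(\sin\phi,\cos\phi)$ and choose
\[
 \tilde V=-\varrho_1r^{-1-\mu/2}\sin2\phi,
\]
where $\varrho_1$ is smooth, vanishes for $r\leq3$ and equals $1/\ln r$ for large
$r$. Then \eqref{eq:system}, with $W=-\varrho_1\sin2\phi$, becomes
\begin{align*}
 \dot\phi&=h^{-1}+\tfrac\nu2\sin2\phi
   +\big(\varrho_1\sin2\phi-\tfrac{(d-2)^2}4h\big)\sin^2\phi,\\
 \ddt\ln N&=-\tfrac14\varrho_1+\tfrac14\varrho_1\cos4\phi
   -\tfrac\nu2\cos2\phi+O(h).
\end{align*}
The first equation defines $\phi$, and thereby $\tilde V$. Since
$\cos m\phi=m^{-1}\ddt(h\sin m\phi)+O(h)$, the oscillating terms in the second
equation have bounded integrals. So $N\to0$, and $u$ is a non-zero element of
$\vE_0\cap\vB_0^*(0)$. Uniqueness in Theorem \ref{thm:main}\ref{it:m1} thus
fails.

We have $\partial_r^n\tilde V=O(r^{-1-(n+1)\mu/2}/\ln r)$ for $n=0,1,2$. So
$\tilde V$ can be counted as $V_2$, or as a part of $V_1$ without violating
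\ref{it:vir} for large $r$.

\subsubsection{Strictness of the virial inequality}
Let $d\geq2$ and $l_n=\lceil\e^{2\nu_0n}\rceil$. Let $Q(t)=(l_n+(d-2)/2)^2$ on
$[2n,2n+1]$, and interpolate between these intervals using a fixed smooth
monotone step. At infinity $V=-r^{-2}Q(\ln r)$ obeys the first two bounds in
\eqref{eq:class}, as well as $-2V-x\cdot\nabla V\geq0$.

Take $w=\vartheta(t-2n)e_n$, where $0\neq\vartheta\in C_{\rm c}^\infty((0,1))$
and $e_n$ is a normalized spherical harmonic of degree $l_n$. Then
$\ddot w+(Q-L)w=\ddot\vartheta(t-2n)e_n$. By \eqref{eq:norms} the corresponding
$u\in C_{\rm c}^\infty(\R^d)$ satisfies
\[
 \|u\|_{\vB^*(0)}\asymp h(2n)^{-1}\|Hu\|_{\vB(0)}.
\]
Since $h(2n)\to0$, the resolvent bound \eqref{eq:lap} fails for this potential.

\end{document}
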